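# Relativistic images of a Kerr–Newman black hole: exact dependence on charge and spin, and a strong deflection limit that survives extremality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We write the equatorial deflection angle of a Kerr–Newman black hole as an integral over a fixed interval, containing no root of the radial potential. It yields a series with positive coefficients that converges down to the critical impact parameter. We then prove, for every image order and every black hole in the family, that image positions and same-side time delays decrease strictly with charge and spin. We also prove that the distance of each image from the shadow edge grows with charge in Reissner–Nordström and with prograde spin in Kerr. Finally, we show that one extra logarithm makes the standard strong deflection formula uniformly valid up to extremality for $a>m/2$, and we find the scaling law at $a=m/2$.

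## I. Introduction

Light passing near an unstable photon orbit can circle a black hole several times before escaping [1]. The resulting relativistic images [2] are usually described by the strong deflection limit (SDL), in which the deflection angle diverges logarithmically [3]. The SDL has been applied to Reissner–Nordström (RN) [4] and Kerr [5] black holes and to time delays [6]. For Kerr–Newman, the deflection is known in terms of elliptic integrals [7], and the SDL coefficients are known in closed form [8].

Ghazale and Piattella [9] evaluated the SDL for the first two images at sample values of the charge and, separately, of the spin. They found that both parameters move the images inward, shorten the same-side delays and widen the gap between the first image and the shadow edge. Their method gives no image positions for maximal prograde spin, where the SDL fails.

At exact extremality the divergence can become a power law [10, 11]. Feleppa, Bozza and de Graaf [12] have developed the corresponding lensing theory. Chowdhury [13] connected the logarithm to the power law in Kerr by matched asymptotics, through next-to-leading order (see also [14]). That expansion holds at a fixed ratio of the impact-parameter offset to the horizon separation. The limit in which this ratio vanishes, where the highest-order images lie, is left open there.

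Series for the deflection have also been studied. A weak-field formula free of the turning point is given in [15]. For Schwarzschild, Ref. [16] gives expansions to all orders and Ref. [17] gives a positive series with error bounds.

In this article we derive an exact formula for the deflection that, to our knowledge, is new. We use it to prove the three trends above without the SDL, for all image orders and up to extremality. We then obtain a near-extremal expansion with a uniform error bound, which includes charge and covers the limit left open in [13]. All results are analytic. We set $G=c=m=1$, whereas Ref. [9] uses units of $2m$.

## II. Lensing Profile of Relativistic Images

The source and observer lie in the equatorial plane, far from the lens. We take the impact parameter $J$ positive and give the spin $a$ a sign, with $a>0$ for prograde rays. The image of order $n\ge1$ is determined by

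$$
\hat\alpha(J_n)=\hat\alpha_n\equiv2\pi n+\gamma ,\qquad \theta_n=\frac{J_n}{D_d},\qquad s_n=\theta_n-\theta_\infty=\frac{J_n-J_p}{D_d}. \tag{1}
$$

Here $\gamma\in(-\pi,\pi]$ locates the source as seen from the lens, $D_d$ is the lens distance and $J_p$ is the critical impact parameter. Images on the other side follow from $(a,\gamma)\to(-a,-\gamma)$. The standard SDL is

$$
\hat\alpha\simeq-\bar a\log\left(J/J_p-1\right)+\bar b . \tag{2}
$$

If $W(J)$ is the radial action, the swept azimuth is $\Delta\phi=-W'$ and the travel time is $T=W+J\Delta\phi$. Hence $dT=J\,d\hat\alpha$, and

$$
\Delta T^s_{n,l}=\int_{\hat\alpha_l}^{\hat\alpha_n}J\,d\hat\alpha ,\qquad 
\Delta T^o_{n,n}=\int_0^{2\pi n}\left[J(\hat\alpha;a)-J(\hat\alpha;-a)\right]d\hat\alpha . \tag{3}
$$

The first delay is between images of orders $n>l$ on the same side. The second is between opposite images at $\gamma=0$. It has no integration constant because the gravitomagnetic delay, of order $a/J$, vanishes as $\hat\alpha\to0$.

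## III. Kerr–Newman Spacetime

For a black hole of charge $Q$, the equatorial line element is

$$
ds^2=\frac{\Delta}{r^2}(dt-a\,d\phi)^2-\frac{[(r^2+a^2)d\phi-a\,dt]^2}{r^2}-\frac{r^2}{\Delta}dr^2 ,
$$

where $\Delta=(r-1)^2-\kappa^2$ and $\kappa=\sqrt{1-a^2-Q^2}$. The horizons are $r_\pm=1\pm\kappa$. With $L=J-a$ and $P=r^2-aL$, null geodesics obey [18]

$$
\left(\frac{dr}{d\tau}\right)^2=R\equiv P^2-L^2\Delta ,\qquad \frac{d\phi}{d\tau}=L+\frac{aP}{\Delta}. \tag{4}
$$

On the half-disc $\Omega=\{\rho^2\equiv x^2+y^2\le1,\ y\ge0\}$ define

$$
h=1+\kappa x-ay,\qquad Y=yh,\qquad L_p=4\max_\Omega Y . \tag{5}
$$

We have $h\ge0$ because $\kappa^2+a^2\le1$. Since $Y$ is nondecreasing in $x$, its maximum is attained on the arc $(x,y)=(\cos\psi,\sin\psi)$, where we write it as $Y(\psi)$.

### A. Deflection angle

**Result 1.** *For $L>L_p$ the ray returns to infinity. If $\kappa>0$, its deflection is*

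$$
\hat\alpha=\int_0^\pi\left(1+\frac a\kappa\cot\psi\right)\left[\left(1-\frac{4Y(\psi)}{L}\right)^{-1/2}-1\right]d\psi . \tag{6}
$$

*For all $\kappa\ge0$, with $Y_\pm=\sin\psi\,(1\pm\kappa\cos\psi-a\sin\psi)$ and $S_\pm=\sqrt{L-4Y_\pm}$,*

$$
\hat\alpha+\pi=\sqrt L\int_0^{\pi/2}\left[\frac1{S_+}+\frac1{S_-}+\frac{8a\cos^2\psi}{S_+S_-(S_++S_-)}\right]d\psi . \tag{7}
$$

*Proof.* Put $\xi=r-1$ and let $r(\psi)$ be the larger root of

$$
F\equiv r^2\sin\psi-Lr+Lh=P\sin\psi+L\kappa\cos\psi-L\xi=0 .
$$

On this root $\partial_rF=\Sigma\equiv\sqrt{L(L-4Y)}>0$. Also $r\sin\psi\to L$ as $\psi\to0$ or $\pi$, so both ends are at infinity. Let $U=\partial_\psi F=P\cos\psi-L\kappa\sin\psi$. Then $R=U^2+F(F+2L\xi)$ identically, and on $F=0$

$$
U^2=R,\qquad L\kappa=L\xi\cos\psi-U\sin\psi . \tag{8}
$$

With $d\tau=d\psi/\Sigma$ we obtain $dr/d\tau=-U$, which solves the radial equation.

We next check that the curve stays outside the horizon. At a stationary point, $U=0$, $\kappa=\xi\cos\psi$ and $r''=L\xi/\Sigma$. At the global minimum we therefore have $\xi\ge0$. If $\xi=0$ there, then $\kappa=P=0$, so $r=1$ is a root for every $\psi$ and $\Sigma^2=(2\sin\psi-L)^2$. As $\Sigma$ never vanishes, $2\sin\psi-L$ stays negative, which makes $r=1$ the smaller root. This is a contradiction.

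Thus $\xi>0$ at the minimum, and $\kappa=\xi\cos\psi$ gives $\xi>\kappa$. Every stationary point is then a nondegenerate minimum, so there is only one. The curve is the scattered ray, with a simple turning point outside $r_+$.

From $F=0$ and Eq. (8) we find $(\kappa P+\xi U)\sin\psi=L\Delta\cos\psi$. The azimuthal equation becomes

$$
d\phi=\left(1+\frac a\kappa\cot\psi\right)\frac{L\,d\psi}{\Sigma}+\frac a{2\kappa}\,d\log\Delta .
$$

Integrate between equal large radii on the two legs. The last term cancels, and $\int\cot\psi\,d\psi\to0$ because $r\sin\psi\to L$ at both ends. This gives Eq. (6). Combining $\psi$ with $\pi-\psi$ gives Eq. (7). It extends to $\kappa=0$ by continuity, since the turning point remains simple and outside the horizon. ∎

**Result 2.** *For every $L>L_p$,*

$$
\hat\alpha=\sum_{k\ge1}\frac{c_k}{(J-a)^k},\qquad c_1=4,\qquad c_k=(k-1)\binom{2k}{k}I_k\quad(k\ge2), \tag{9}
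$$

*where $I_k=\iint_\Omega y^{k-2}h^k\,dx\,dy>0$. The critical impact parameter is $J_p=a+L_p$.*

*Proof.* The binomial expansion of Eq. (6) gives

$$
c_k=\binom{2k}k\int_0^\pi Y^k\left(1+\frac a\kappa\cot\psi\right)d\psi , \tag{10}
$$

and direct integration gives $c_1=4$. For $k\ge2$, the integral is the outward flux from $\Omega$ of the field $y^{k-1}h^k\,(a/\kappa,1)$. Since $h$ is constant along $(a/\kappa,1)$, the divergence of this field is $(k-1)y^{k-2}h^k$. This proves Eq. (9), with $\kappa=0$ following by continuity.

Near its maximum, $Y\ge(L_p/4)(1-C/k)$ on a region of length $k^{-1/2}$ along the arc and depth $k^{-1}$. Hence $c_k\ge C'L_p^k/k$ for large $k$, and $\hat\alpha\to\infty$ as $L\downarrow L_p$. ∎

As a check, the next two coefficients are

$$
c_2=\frac{15\pi}4-8a-\frac{3\pi}4Q^2,\qquad 
c_3=\frac{128}3-\frac{35\pi}2a+16a^2-16Q^2+\frac{5\pi}2aQ^2 .
$$

For $Q=0$ they reproduce the familiar Kerr series $4/J+(15\pi/4-4a)/J^2+(128/3-10\pi a+4a^2)/J^3$.

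Positivity implies $(-1)^j\,d^j\hat\alpha/dJ^j>0$ for all $j\ge0$. In particular, Eq. (1) has exactly one solution for each $n$. The in-plane magnification factor $|dJ/d\hat\alpha|$ decreases strictly with $n$.

### B. Image positions and time delays

**Result 3.** *Throughout $a^2+Q^2\le1$, at any fixed deflection $\hat\alpha>0$,*

$$
\frac{\partial J}{\partial Q^2}<0,\qquad \frac{\partial J}{\partial a}<-1 . \tag{11}
$$

*The constant $-1$ is optimal.*

*Proof.* For a parameter $\lambda$, define $u_k$ by $\partial_\lambda c_{k+1}=u_k\,kc_k$. Since $c_1$ is constant, implicit differentiation of Eq. (9) gives

$$
\partial_\lambda L\big|_{\hat\alpha}=\frac{\sum_{k\ge1}u_k\,kc_kL^{-k}}{\sum_{k\ge1}kc_kL^{-k}} . \tag{12}
$$

This is a mean of the $u_k$ with positive weights. We also use the integration by parts

$$
\iint_\Omega xf=\frac12\iint_\Omega(1-\rho^2)\,\partial_xf . \tag{13}
$$

The $c_k$ are polynomials in $a$ and $Q^2$, so we may compute at $\kappa>0$ and pass to the limit.

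For the charge, $\partial_{Q^2}=-(2\kappa)^{-1}\partial_\kappa$, and Eq. (13) gives

$$
\partial_{Q^2}I_k=-\frac{k(k-1)}4\iint_\Omega(1-\rho^2)Y^{k-2}<0 .
$$

This proves the first inequality.

For the spin at fixed $Q$, we have $\partial_ah=\kappa^{-1}(x\partial_y-y\partial_x)h$, and this rotation field is tangent to the arc. For $k\ge2$, let $\langle\cdot\rangle$ be the mean over $\Omega$ with weight $y^{k-2}h^k$. Integrating the rotation by parts, and using Eq. (13), we obtain

$$
\partial_aI_{k+1}=-\frac{k-1}{\kappa}\langle xh\rangle I_k,\qquad \langle xh\rangle=\frac{(k+1)\kappa}2\langle1-\rho^2\rangle . \tag{14}
$$

Therefore

$$
u_k=-(2k+1)\langle1-\rho^2\rangle\quad(k\ge2),\qquad u_1=-2 . \tag{15}
$$

Along a radius of $\Omega$, the weight is proportional to $\rho^{k-1}(1+z\rho)^kd\rho$ with $|z|\le1$. This is $\rho^{3k/2-1}d\rho$ times a nonincreasing function. The mean of $1-\rho^2$ is thus at least its mean for the weight $\rho^{3k/2-1}$, which is $4/(3k+4)$. Hence

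$$
u_k\le-\frac{4(2k+1)}{3k+4}\le-2\qquad(k\ge2),
$$

and the last inequality is strict for $k\ge3$. Equation (12) gives $\partial_aL<-2$, that is, $\partial_aJ<-1$. As $\hat\alpha\to0$ the term $k=1$ dominates, so the constant is optimal. ∎

Every image therefore moves inward as $Q^2$ or the signed spin increases. By Eq. (3), every same-side delay decreases with $Q^2$, and

$$
\partial_a\Delta T^s_{n,l}<-2\pi(n-l),\qquad \Delta T^o_{n,n}<-4\pi na\quad(a>0). \tag{16}
$$

For an aligned source, the prograde image always arrives first, whatever the charge.

### C. Distance from the shadow edge

**Result 4.** *For $a\ge0$, any allowed charge and any $J>J_p$,*

$$
\frac4{J-a}<\hat\alpha\le\frac4{J-J_p},\qquad\text{and hence}\qquad s_n\le\frac{4}{D_d\,\hat\alpha_n}. \tag{17}
$$

*Proof.* The lower bound is the first term of Eq. (9). For the upper bound it suffices to show $c_k\le4L_p^{k-1}$. Fix $x$ and put $h_0=1+\kappa x$. We claim that

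$$
(k-1)\binom{2k}k\int_0^{\sqrt{1-x^2}}y^{k-2}(h_0-ay)^k\,dy\le2h_0L_p^{k-1}.
$$

If $h_0^2\le aL_p$, extend the integral to $y=h_0/a$. Euler's beta integral then gives $2h_0(h_0^2/a)^{k-1}$, which proves the claim.

If $h_0^2>aL_p$, then $Y$ increases along the segment. The integral becomes $\int Y^{k-2}(h_0+w)^2dY/(4w)$, with $w=\sqrt{h_0^2-4aY}$, over part of $[0,L_p/4]$. Its integrand increases with $a$. Raising $a$ to $h_0^2/L_p$ bounds it by the beta integral of the first case.

Integrating the claim over $-1\le x\le1$ completes the proof. ∎

## IV. Reissner–Nordström Spacetime

The image and the shadow edge both move inward, so the behavior of their separation requires a finer estimate. We denote the maximum point of $Y$ by $(x_p,y_p)$. It satisfies

$$
Y'(\psi)=x+\kappa(x^2-y^2)-2axy=0 . \tag{18}
$$

**Result 5.** *For $a=0$, every $s_n$ increases strictly with $|Q|$ on $[0,1]$.*

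*Proof.* Take $\lambda=\kappa>0$ in Eq. (12). Since $\partial_\kappa L_p=4x_py_p$, it suffices to show $u_k<4x_py_p$ for all $k\ge1$.

Let $E_j$ be the mean on $[-1,1]$ with weight $y^jh^k\,dx$, where $y=\sqrt{1-x^2}$. Equation (10) gives

$$
u_k=\frac{2(2k+1)}k\,E_{k-1}[y]\,E_k[x].
$$

Integration by parts gives $(j+2)E_j[x]=k\kappa E_j[y^2/h]$. The function $y^2/h=[2-h-(1-\kappa^2)/h]/\kappa^2$ is concave in $x$. By Jensen's inequality,

$$
g(E_j[x])\le\frac{k\kappa}{j+2},\qquad g(x)=\frac{x(1+\kappa x)}{1-x^2}.
$$

The function $g$ increases on $[0,1)$. Equation (18) reads $g(x_p)=\kappa$, which implies $x_p\le1/2$. On $(0,1/2]$ we have $xg'/g\le1+\frac13+\frac23=2$, so $g/x^2$ is nonincreasing. It follows that

$$
E_{k-1}[x]\le x_p,\qquad E_k[x]\le x_p\sqrt{k/(k+2)} .
$$

Finally, $\int_0^\pi Y^kY'\,d\psi=0$ gives

$$
2E_{k-1}[y^2]=1+E_{k-1}[x]/\kappa\le1+x_p/\kappa=2y_p^2 .
$$

Thus $E_{k-1}[y]\le y_p$, and $u_k\le2(2k+1)x_py_p/\sqrt{k(k+2)}<4x_py_p$. The extremal endpoint follows by continuity. ∎

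## V. Kerr Spacetime

For $Q=0$ and $a\ge0$, write $a=\sin\eta$ and $\kappa=\cos\eta$. Then $Y'=\cos\psi+\cos(2\psi+\eta)$, and the maximum lies at $\psi_+=(\pi-\eta)/3$.

**Result 6.** *For $Q=0$, every prograde $s_n$ increases strictly with $a$ on $[0,1]$.*

*Proof.* Let $a<1$. By Eq. (18),

$$
\partial_aL_p=-4y_p(y_p+ax_p/\kappa)=-2(1+x_p/\kappa).
$$

We show that every $u_k$ in Eq. (15) exceeds this value. This is clear for $k=1$.

For $k\ge2$, the field $(1-\rho^2)y^{k-2}h^k\,(x+1/\kappa,\,y)$ has no flux through $\partial\Omega$. Integrating its divergence gives

$$
(k+1)\langle1-\rho^2\rangle=1+\langle x\rangle/\kappa . \tag{19}
$$

Together with Eq. (14), this yields $\langle x\rangle=\kappa(1-2\langle x^2\rangle)+2a\langle xy\rangle$.

Write $\langle x^2\rangle=\cos^2\omega$ with $0<\omega<\pi/2$. The Cauchy–Schwarz inequality gives $\langle xy\rangle\le\cos\omega\sin\omega$, and so

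$$
\langle x\rangle\le\cos\omega,\qquad \langle x\rangle\le\cos(\pi-\eta-2\omega).
$$

Use the first bound if $\omega\ge\psi_+$ and the second otherwise. In both cases $\langle x\rangle\le\cos\psi_+=x_p$. Hence

$$
-u_k=\frac{2k+1}{k+1}\left(1+\frac{\langle x\rangle}\kappa\right)<2\left(1+\frac{x_p}\kappa\right).
$$

Equation (12) gives $\partial_a(L-L_p)>0$, and $a=1$ follows by continuity. ∎

## VI. Near-Extremal Kerr–Newman Spacetime

At $\kappa=0$ we have $Y=\sin\psi\,(1-a\sin\psi)$. This has one maximum for $a<1/2$ and two equal maxima for $a>1/2$. The change occurs where the unstable prograde photon orbit reaches the horizon [19].

### A. Spin above one half

For $a>1/2$ and small $\kappa$, each $Y_\pm$ has a unique nondegenerate maximum $\psi_\pm$ on $[0,\pi/2]$, close to $\arcsin[1/(2a)]$. Define

$$
L_\pm=4Y_\pm(\psi_\pm),\qquad d=L_+-L_-,\qquad 
\bar a_\pm=\left(\frac a\kappa\cot\psi_\pm\pm1\right)\sqrt{\frac{2Y_\pm(\psi_\pm)}{|Y_\pm''(\psi_\pm)|}} . \tag{20}
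$$

Here $L_+=L_p$. The value $L_-$ belongs to a circular photon orbit inside the inner horizon. Indeed, for $L=L_-$ and $\psi=\pi-\psi_-$, the functions $F$, $\partial_rF$ and $U$ vanish together, so $R$ has a double root at $r=1-\kappa/\cos\psi_-<r_-$.

**Result 7.** *Fix $a_0>1/2$ and put $\delta=J-J_p$. There are constants $\kappa_0,\delta_0,C>0$ such that, for $a\ge a_0$, $0<\kappa\le\kappa_0$ and $0<\delta\le\delta_0$,*

$$
\hat\alpha=-\bar a\log\frac{\delta}{J_p}+\bar b+\bar a_-\log\left(1+\frac\delta d\right)+\mathcal E,\qquad|\mathcal E|\le C\delta|\log\delta| . \tag{21}
$$

*Here $\bar a=\bar a_+$ and $\bar b$ are the ordinary SDL coefficients of Eq. (2). The constant $C$ is independent of $a$, $\kappa$ and $\delta/\kappa$.*

*Proof.* For $\kappa$ of either sign, define

$$
H(L,\kappa)=\int_0^{\pi/2}(\kappa+a\cot\psi)\left[(1-4Y_+/L)^{-1/2}-1\right]d\psi .
$$

Equation (6) states that $\hat\alpha=[H(L,\kappa)-H(L,-\kappa)]/\kappa$.

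We first isolate the singularity of $H$. Away from $\psi_+$ the integrand is analytic, including at $\psi=0$. Near $\psi_+$, choose an analytic coordinate $u$ with $L-4Y_+=\delta+u^2$. With $v=u^2$, this neighborhood contributes $\int_0^{v_0}w(v)\,dv/\sqrt{v(v+\delta)}$, where $w$ is analytic. For small $v_0$, represent $w$ by Cauchy's formula on $|z|=2v_0$ and use

$$
\int_0^{v_0}\frac{dv}{(z-v)\sqrt{v(v+\delta)}}=\frac1{\sqrt{z(z+\delta)}}\log\frac{\left[\sqrt{v_0(z+\delta)}+\sqrt{z(v_0+\delta)}\right]^2}{\delta\,(z-v_0)} .
$$

It follows that $H=-f\log(L-L_+)+f_0$, where $f$ and $f_0$ are jointly analytic in $(L,a,\kappa)$ near $L=1/a$, $\kappa=0$. The size of this neighborhood is uniform on the compact range $a_0\le a\le1$. Evaluating $w(0)$ gives $f(L_\pm,\pm\kappa)=\kappa\bar a_\pm$.

At $\kappa=0$, the substitution $y=\sin\psi$ makes the integral elementary:

$$
H(L,0)=-a\log\left(L-\frac1a\right)+a\log\frac{L\left[2-L+\sqrt{L(L-4+4a)}\right]}{2a}.
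$$

The second term is analytic at $L=1/a<2$. Thus $f(L,0)=a$ for all nearby $L$, and $f=a+\kappa\mathcal A(L,\kappa)$ with $\mathcal A$ analytic. The function $\mathcal B=[f_0(L,\kappa)-f_0(L,-\kappa)]/\kappa$ is also analytic. We obtain the exact form

$$
\hat\alpha=\frac a\kappa\log\left(1+\frac d\delta\right)-\mathcal A(L,\kappa)\log\delta-\mathcal A(L,-\kappa)\log(\delta+d)+\mathcal B(L,\kappa). \tag{22}
$$

Now set $e_\pm(u)=[\mathcal A(L_\pm+u,\pm\kappa)-\mathcal A(L_\pm,\pm\kappa)]\log u$. Equation (22) becomes

$$
\hat\alpha+\bar a_+\log\delta-\bar a_-\log(\delta+d)=\mathcal B-e_+(\delta)-e_-(\delta+d).
$$

For small $u$ we have $|e_\pm'(u)|\le C_1|\log u|$ uniformly, and $|\log u|$ is decreasing. The right side therefore differs from its value at $\delta=0$ by at most $C\delta|\log\delta|$. Letting $\delta\to0$ at fixed $\kappa$ identifies the constant in Eq. (21) with $\bar b$. ∎

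Expanding $\mathcal A$ and $\mathcal B$ in Eq. (22) gives all higher corrections, with a radius of convergence that stays positive as $\kappa\to0$. At $\kappa=0$ the first term becomes $2\sqrt{4-a^{-2}}/\delta$, recovering the pole-plus-logarithm form of [10, 12].

The bound also controls the images. The derivative of the explicit part of Eq. (21) with respect to $-\log\delta$ is

$$
\frac{\bar a_+d+(\bar a_+-\bar a_-)\delta}{\delta+d}.
$$

Since $\bar a_+d\to2\sqrt{4-a^{-2}}$ and $\bar a_+-\bar a_-$ is bounded, this exceeds a positive constant times $1/(\delta+\kappa)$ for small $\delta$. Solving Eq. (1) with $\mathcal E$ dropped thus gives $s_n$ with relative error $O\big((\delta_n+\kappa)\,\delta_n|\log\delta_n|\big)$. This tends to zero uniformly as $n\to\infty$, because $\delta_n\le4/\hat\alpha_n$ by Result 4.

For Kerr, the quantities in Eq. (20) are elementary:

$$
\psi_+=\frac{\pi-\eta}3,\qquad\psi_-=\frac\eta3,\qquad L_\pm=8\sin^3\psi_\pm,\qquad\bar a_\pm=\frac{2\sin2\psi_\pm}{\sqrt3\,\kappa}. \tag{23}
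$$

With these values, **Eq. (21) holds with a single constant $C$ for all $0\le a<1$.** Indeed, for $\kappa\ge\kappa_0$ the added logarithm is $O(\delta)$, and the local analysis above applies directly to the unique global maximum in Eq. (6).

As $\kappa\to0$, Eq. (23) gives $\bar a_\pm=1/\kappa\pm2\sqrt3/9+O(\kappa)$ and $d=2\sqrt3\,\kappa+O(\kappa^3)$. At fixed $\delta/\kappa$ we find

$$
\hat\alpha=\frac1\kappa\log\left(1+\frac{2\sqrt3\,\kappa}\delta\right)-\frac{2\sqrt3}9\log\left[\delta(\delta+2\sqrt3\,\kappa)\right]+\text{const}+o(1).
$$

The nonconstant terms agree with Eq. (65) of [13]. Equation (21) also shows that, as $\kappa\to0$, the absolute error of the ordinary SDL is small only for $\delta\ll\kappa^2$.

### B. Spin near one half

At $a=1/2$, $\kappa=0$ the two maxima merge, and the constants in Result 7 are no longer controlled. We resolve this point by setting

$$
4a-2=\sigma\varepsilon^2,\qquad4\kappa=\nu\varepsilon^3,\qquad J=4-3a+\ell\varepsilon^4,\qquad\Pi_\pm(z)=\tfrac12z^4-\sigma z^2\mp\nu z+\ell .
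$$

**Result 8.** *As $\varepsilon\to0$, uniformly on compact sets of $(\ell,\sigma,\nu)$ with $\nu\ge0$ and $\Pi_+>0$ on $[0,\infty)$,*

$$
\hat\alpha=\frac{G(\ell,\sigma,\nu)}{\varepsilon^3}+O\!\left(\frac1\varepsilon\right),\qquad 
G=4\sqrt2\int_0^\infty\frac{z^2\,dz}{\sqrt{\Pi_+\Pi_-}\left(\sqrt{\Pi_+}+\sqrt{\Pi_-}\right)} . \tag{24}
$$

*Proof.* With $x=\cos\psi$ and $y=\sin\psi$, we have exactly

$$
S_\pm^2=2(1-y)^2-\sigma\varepsilon^2x^2\mp\nu\varepsilon^3xy+\ell\varepsilon^4 .
$$

Here $0\le2(1-y)^2-x^4/2=O(x^6)$. For small $\varepsilon$, it follows that $S_\pm^2$ is comparable to $\varepsilon^4+x^4$ and equals $\varepsilon^4\Pi_\pm(x/\varepsilon)[1+O(\varepsilon^2+x^2)]$.

The first two terms of Eq. (7) then contribute $O(1/\varepsilon)$. In the third, the range $x\ge1/2$ contributes $O(1)$. On the remaining range, the substitution $x=\varepsilon z$ gives $G/\varepsilon^3$, up to an $O(1)$ tail and an error of order

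$$
\int_0^{1/2}\frac{x^2(\varepsilon^2+x^2)\,dx}{(\varepsilon^4+x^4)^{3/2}}=O(1/\varepsilon).\qquad∎
$$

The function $G$ has $\partial_\ell G<0$ and vanishes as $\ell\to\infty$. It diverges at the lower limit of $\ell$, where $\Pi_+$ acquires a multiple zero. So $G=1$ has a unique solution $\ell_*(\sigma,\nu)$. Choosing $\varepsilon=\hat\alpha_n^{-1/3}$ gives

$$
J_n=4-3a+\ell_*\!\left((4a-2)\hat\alpha_n^{2/3},\,4\kappa\hat\alpha_n\right)\hat\alpha_n^{-4/3}+O(n^{-2}), \tag{25}
$$

for $|a-1/2|=O(n^{-2/3})$ and $\kappa=O(1/n)$.

At the central point, $G=2^{5/4}\pi^{-1/2}\,\Gamma(3/4)^2\,\ell^{-3/4}$, so $s_n\propto n^{-4/3}$. A power-law divergence for that single black hole was noted in [11]. Equations (24) and (25) describe its two-parameter neighborhood.

## VII. Discussion and Conclusion

Parametrizing the ray by $\psi$ removes the turning point and the horizon poles from the deflection integral. This has three consequences.

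1. **Exact trends.** Image positions and same-side delays decrease with charge and signed spin across the whole Kerr–Newman family. The separation from the shadow edge increases with charge in RN and with prograde spin in Kerr. These statements hold for every image order and include the extremal black holes.

2. **A uniform strong deflection limit.** The term $\bar a_-\log(1+\delta/d)$ makes the error of the SDL uniformly $O(\delta|\log\delta|)$ near extremality, for spins bounded away from $m/2$ from above. For Kerr, a single formula covers all prograde spins.

3. **Accumulation of the images.** No prograde sequence approaches the shadow edge more slowly than $1/n$. Extremal black holes with $a>m/2$ attain this rate. Near $a=m/2$, the passage to exponential accumulation is governed by Eq. (25).

Our analysis is restricted to equatorial rays with a distant source and observer. We have not proved monotonicity of the separation for retrograde rays, or when charge and spin are both present. Nor have we treated the dependence of the full magnification on these parameters, which for $a\ne0$ involves focusing out of the plane [5, 12].
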